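\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{exam}{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Completely Complemented $C^*$-algebras]{Completely Complemented $C^*$-algebras and Their Injective Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a separable Hilbert space and let $A\subseteq B(H)$ be a $C^*$-algebra that is the range of a completely bounded projection. We prove that $A$ is the direct sum of an injective $C^*$-algebra and a residually finite dimensional one, and that $A$ is injective if it has no non-zero subhomogeneous ideal. In every case $A$ is finite dimensional or completely isomorphic to $\ell^\infty$ or $B(\ell^2)$. This settles the isomorphism problem for injective operator spaces in the class of separably acting $C^*$-algebras. The proofs rest on a non-commutative form of a theorem of D.~Amir, valid on Hilbert spaces of any dimension.
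\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed subspace of $B(H)$. We call $X$ {\it completely complemented} if it is the range of a completely bounded projection on $B(H)$, and {\it injective} if the projection can be chosen completely contractive. The first property is preserved by complete isomorphisms. The isomorphism problem for injective operator spaces asks whether, conversely, a completely complemented space must be completely isomorphic to an injective one. It is the operator space form of the classical $P_\lambda$-problem; see \cite{Ro} for background.

Much is known in two special situations. E.~Christensen and A.~Sinclair \cite{CS1} and A.~G.~Robertson and S.~Wassermann \cite{RW} classified the injective von Neumann algebras and operator systems on separable Hilbert spaces up to complete isomorphism. Christensen and Sinclair \cite{CS2} and G.~Pisier \cite{Pi} showed that a completely complemented von Neumann algebra is already injective. For $C^*$-algebras the latter statement fails, by an example of T.~Huruya. It becomes true if the projection is assumed to be a module map, as was shown by M.~Frank and V.~I.~Paulsen \cite[Sect.~3]{FP}, who also discuss Huruya's example.

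We assume neither weak* closedness of the algebra nor any module property of the projection. Let $A$ be a completely complemented $C^*$-algebra on a separable Hilbert space, and let $I(A)$ be its injective envelope in the sense of M.~Hamana. We show that $A$ contains all of $I(A)$, except possibly for its finite type I summand. Thus the only obstruction to injectivity comes from subhomogeneous ideals, and $A$ is injective if it is prime, or antiliminal, or without finite dimensional representations. We then solve the isomorphism problem for all such $A$, with no restriction on their ideals.

There are two steps. First, a gliding hump argument shows that $A$ and $I(A)$ share an essential ideal of $A$ as a hereditary subalgebra. Second, we write an element of $I(A)$ as a product of two elements of $A$, using an uncountable family of symmetries that anticommute at infinity.

We do not settle the isomorphism problem for general operator spaces. Separability of the Hilbert space is used only in the second step. Some restriction of this kind is necessary if measurable cardinals exist, but we do not know the weakest one.

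\section{Local Properties of $I(A)$}

In this section $A$ is an arbitrary non-zero $C^*$-algebra. We put $A^1=A$ if $A$ is unital and let $A^1$ be the unitization otherwise, and we write $I=I(A)$ for the injective envelope of $A^1$. This is an injective $C^*$-algebra, hence an $AW^*$-algebra, which contains $A^1$ as a unital $C^*$-subalgebra. Ideals are closed and two-sided. We write $x^{(m)}$ for the diagonal $m\times m$ matrix with entries $x$, and we use the same letter for a linear map and for its entrywise action on matrices. Standard facts about completely bounded maps can be found in \cite{Pa}.

Hamana \cite{Ha1,Ha2} proved that a unital completely positive map on $I$ that is completely isometric on $A^1$ is completely isometric. We use this in the following form.
\begin{itemize}
\item[(E)] {\it If $\Theta:M_r(I)\to B(K)$ is unital and completely positive, and its restriction to $M_r(A)$ is a faithful non-degenerate representation, then $\Theta$ is isometric.}
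\end{itemize}
Indeed, $M_r(A)$ lies in the multiplicative domain of $\Theta$, so $\Theta$ is an $M_r(A)$-bimodule map. On $M_r(A^1)$ it therefore agrees with the canonical extension of the representation, which is again faithful. Hence $\Theta={\rm id}_{M_r}\otimes\Theta_0$, and Hamana's theorem applies to $\Theta_0$.

The first lemma says that the bottom of the spectrum of an element of $I$ can be detected from within $A$, after passing to matrices.

\begin{lem}\label{peak}
Let $B=M_r(A)$ and $C=M_r(I)$, let $t\in C$ be positive and not invertible, and let $\delta>0$. Then there are $m\ge1$ and a positive $a\in M_m(B)$ with $\|a\|=1$ and $\|at^{(m)}a\|<\delta$.
\end{lem}

\begin{proof}
For an irreducible representation $\pi$ of $B$, let $\mathcal E_\pi$ be the set of unital completely positive maps $C\to B(H_\pi)$ that extend $\pi$. It is non-empty by Arveson's extension theorem. Suppose that each $\mathcal E_\pi$ contained a map $\Theta_\pi$ with $\Theta_\pi(t)\ge\delta$. The direct sum of these maps would send $\|t\|-t$, which has norm $\|t\|$, to an operator of norm at most $\|t\|-\delta$. This contradicts (E).

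So for some $\pi$ the set $\{\Theta(t):\Theta\in\mathcal E_\pi\}$ is disjoint from $\delta+B(H_\pi)_+$. Both sets are convex, and in the weak operator topology the first is compact and the second is closed. A functional that strictly separates them is bounded below on the positive cone, hence positive. After normalizing it we obtain a unit vector $\zeta=(\zeta_1,\dots,\zeta_m)\in H_\pi^m$ such that
\begin{equation}\label{sep}
 \sum_{i=1}^m\langle\Theta(t)\zeta_i,\zeta_i\rangle<\delta
 \qquad\text{for all }\Theta\in\mathcal E_\pi .
\end{equation}
Let $\varphi$ be the pure state of $M_m(B)$ defined by $\zeta$.

We claim that $\psi(t^{(m)})<\delta$ for every state $\psi$ of $M_m(C)$ that extends $\varphi$. The GNS representation of $\psi$ is ${\rm id}_{M_m}\otimes\sigma$ for a representation $\sigma$ of $C$, with cyclic vector $(\eta_1,\dots,\eta_m)$. The rule $\pi(b)\zeta_i\mapsto\sigma(b)\eta_i$, $b\in B$, defines an isometry $W$ that intertwines $\pi$ and $\sigma|_B$. Since $\|\varphi\|=1$, an approximate identity of $B$ shows that $W\zeta_i=\eta_i$. Now apply (\ref{sep}) to $W^*\sigma(\cdot)W\in\mathcal E_\pi$.

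By the excision theorem \cite[Prop.~2.2]{AAP} there is a net $(a_\gamma)$ of positive elements of norm one in $M_m(B)$ with $\|a_\gamma ba_\gamma-\varphi(b)a_\gamma^2\|\to0$ for all $b\in M_m(B)$. If no $a_\gamma$ has the required property, choose states $\psi_\gamma$ of $M_m(C)$ with $\psi_\gamma(a_\gamma t^{(m)}a_\gamma)\ge\delta$. Let $\chi$ be a weak* cluster point of the functionals $\psi_\gamma(a_\gamma\,\cdot\,a_\gamma)$. Then $\chi$ is positive, $\chi(t^{(m)})\ge\delta$, $0<\chi(1)\le1$, and $\chi=\chi(1)\varphi$ on $M_m(B)$. The state $\chi/\chi(1)$ contradicts the claim.
\end{proof}

Now suppose that $A\subseteq B(H)$ is completely complemented. Extending the inclusion of $A$ to a complete contraction $I\to B(H)$ and composing with the given projection, we obtain a completely bounded projection
$$P:I\to A .$$
Replacing $P(x)$ by $\frac12(P(x)+P(x^*)^*)$, we may assume that $P$ preserves adjoints. We fix such a $P$ and put $\lambda=\|P\|_{cb}$.

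Amir \cite{Am} proved that if $C(X)$ is an injective Banach space, then $X$ has a dense open extremally disconnected subset; see also \cite{IS}. The idea of accumulating the norm of a projection along a decreasing sequence of open sets comes from this commutative theory. The next lemma produces one step of such a sequence.

\begin{lem}\label{hump}
Let $B=M_r(A)$ and $C=M_r(I)$, and let $h\in B_+$ satisfy $hCh\not\subseteq B$. Put $D=\overline{hBh}$ and $F=\overline{hCh}$. Then there are $m\ge1$, a self-adjoint contraction $g'\in M_m(F)$ and a non-zero positive $h'\in M_m(D)$ such that
$$g'h'=0\qquad\text{and}\qquad h'P(g')h'\ge\tfrac12\,h'^2 .$$
\end{lem}

\begin{proof}
Choose $0<\ep<1/8$ with $4\ep+12\lambda\sqrt\ep\le1/2$. Take a self-adjoint $x\in F\setminus B$ and put $y=x-P(x)$. An approximate identity $(f_\gamma)$ of $D$ is also one for $F$, so
$${\rm dist}(f_\gamma yf_\gamma,B)={\rm dist}(f_\gamma xf_\gamma,B)\to{\rm dist}(x,B)>0 .$$
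We may therefore scale $x$ so that $\sup\{\|dyd\|:d\in D,\ 0\le d\le1\}=1$. After changing the sign of $x$ if necessary, there is a positive contraction $d\in D$ such that the spectrum of $dyd$ meets $(1-\ep,1]$. We have $df_\gamma yf_\gamma d\to dyd$ and
$$dP(f_\gamma yf_\gamma)d=dP(f_\gamma xf_\gamma)d-df_\gamma P(x)f_\gamma d\to0 .$$
So for large $\gamma$ the element $w=f_\gamma yf_\gamma$ is a self-adjoint contraction in $F$ with
$$\|dP(w)d\|<\ep,\qquad \nu:=\max{\rm sp}(dwd)>1-\ep .$$

Apply Lemma \ref{peak} to $t=\nu-dwd$ and $\delta=\ep$ to obtain $m$ and $a$. From now on we write $w,d$ for $w^{(m)},d^{(m)}$. Then $\|a(1-dwd)a\|\le2\ep$. For the contraction $v=da$ it follows that
$$0\le v^*(1-w)v\le a(1-dwd)a\le2\ep,\qquad \|v\|^2\ge\|v^*wv\|\ge1-2\ep ,$$
and also $\|v^*P(w)v\|\le\ep$. Hence $b=vv^*$ is a positive contraction in $M_m(D)$ with
$$\|b\|>3/4,\qquad\|b(1-w)b\|\le2\ep,\qquad\|bP(w)b\|\le\ep .$$
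Let $\theta:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. Put $e=\theta(b)$ and $h'=(b-3/4)_+$. Then $h'\ne0$ and $eh'=h'$. Since $\theta(s)\le2s$,
$$\|eP(w)e\|\le4\ep,\qquad \|(1-w)e\|^2\le2\|e(1-w)e\|\le16\ep .$$

Set $g'=-(1-e)w(1-e)$. This is a self-adjoint contraction in $M_m(F)$, and $g'h'=0$. By the last estimate, $g'=2e-e^2-w+k$ with $k$ self-adjoint and $\|k\|\le12\sqrt\ep$. As $P$ fixes $2e-e^2$, we get
$$h'P(g')h'=h'^2-h'eP(w)eh'+h'P(k)h'\ge(1-4\ep-12\lambda\sqrt\ep)\,h'^2\ge\tfrac12h'^2 .\qedhere$$
\end{proof}

\begin{thm}\label{local}
Let $A$ be a completely complemented $C^*$-algebra on a Hilbert space of any dimension. Then $A$ has an essential ideal $J$ with $JIJ\subseteq J$; that is, $J$ is a hereditary $C^*$-subalgebra of $I(A)$. Moreover,
\begin{equation}\label{norming}
 \|x\|=\sup\{\|jx\|:j\in J,\ \|j\|\le1\}\qquad\text{for all }x\in I .
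\end{equation}
\end{thm}

\begin{proof}
We first show that every non-zero ideal $L$ of $A$ contains a non-zero positive $h$ with $hIh\subseteq A$. Suppose not. Then $hM_r(I)h\not\subseteq M_r(A)$ for every $r$ and every non-zero positive $h\in M_r(L)$. Indeed, some diagonal entry $h_{ii}$ is non-zero, and $h_{ii}xh_{ii}$ is an entry of $h(x\otimes e_{ii})h$.

For each $n\ge0$ we construct an integer $r$, a self-adjoint contraction $g\in M_r(I)$ and a non-zero positive $h\in M_r(L)$ with
\begin{equation}\label{ind}
 gh=0,\qquad hP(g)h\ge\tfrac n2\,h^2 .
\end{equation}
For $n=0$ take $r=1$ and $g=0$. Given $g$ and $h$, let $D,F,m,g',h'$ be as in Lemma \ref{hump}. Since $gF=0$, the elements $g^{(m)}$ and $g'$ are orthogonal. Their sum is therefore a contraction, and it annihilates $h'$. The inequality in (\ref{ind}) gives $u^*P(g)^{(m)}u\ge\frac n2u^*u$ for all $u\in M_m(D)$, in particular for $u=h'$. So $g^{(m)}+g'$ and $h'$ satisfy (\ref{ind}) with $n+1$ in place of $n$. But (\ref{ind}) implies $\lambda\ge n/2$, which is false for large $n$.

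If $hIh\subseteq A$, then the ideal $J_h$ of $A$ generated by $h$ satisfies $J_hIJ_h\subseteq A$. Multiplying by an approximate identity of $J_h$ gives $J_hIJ_h\subseteq J_h$. Take a maximal family of mutually orthogonal non-zero ideals with this property, and let $J$ be their closed sum. By the first part of the proof, $J$ is essential.

The irreducible representations $\pi$ of $A$ that do not vanish on $J$ form a faithful family. Extend each to a unital completely positive map $\Theta_\pi$ on $I$. These are $A$-bimodule maps, and their direct sum is isometric by (E). If $J_1$ and $J_2$ are orthogonal ideals, then each $\pi$ vanishes on one of them. Thus $\Theta_\pi(J_1IJ_2)=0$ for all $\pi$, so $J_1IJ_2=0$. It follows that $JIJ\subseteq J$. Finally, if $(j_\gamma)$ is an approximate identity of $J$, then $\Theta_\pi(j_\gamma x)=\pi(j_\gamma)\Theta_\pi(x)$ tends strongly to $\Theta_\pi(x)$. This proves (\ref{norming}).
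\end{proof}

Formula (\ref{norming}) is a form of the known fact that an essential ideal of $A$ has zero annihilator in $I(A)$, cf.~\cite[Lemma 4.1]{FP}.

\section{Projections onto Separably Acting $C^*$-algebras and the Type Decomposition of $I(A)$}

We keep the notation $A,I,P,\lambda,J$ of the previous section, and we use the following facts about $AW^*$-algebras \cite{Be}.

There are orthogonal central projections $z_f,z_\infty,z_c$ of $I$ with sum $1$ such that $z_fI$ is finite of type I, $z_\infty I$ is properly infinite of type I, and $z_cI$ has no non-zero abelian projections. Every non-zero central projection below $z_f+z_\infty$ majorizes a non-zero {\it homogeneous} one, that is, a central projection which is the supremum of an orthogonal family of equivalent abelian projections. The algebra $z_fI$ is a product of algebras $C(X_n,M_n)$. Abelian projections with the same central cover are equivalent, and every projection in $z_cI$ is the sum of two equivalent projections. Finally, if $(p_n)$ is an orthogonal sequence of projections with supremum $p$, then the commutant of the $p_n$ in $pIp$ is the $C^*$-algebra $\prod_np_nIp_n$ of bounded sequences.

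Since $J$ is hereditary in $I$, we have $cJ\subseteq J$ for every central projection $c$ of $I$. By (\ref{norming}), $cJ\neq0$ if $c\ne0$. For $j\in J_+$ and $\ep>0$ the support projection of $(j-\ep)_+$ is majorized by $j/\ep$, so it belongs to $J$. In particular, the supremum in (\ref{norming}) may be taken over the projections of $J$.

A hereditary subalgebra of $I$ need not contain a non-zero left ideal of $I$. In the type I part we obtain such left ideals from a second gliding hump.

\begin{lem}\label{abelian}
Every non-zero central projection $c_0\le z_f+z_\infty$ majorizes a non-zero central projection $c$ that is the supremum of an orthogonal family of equivalent abelian projections $e_i$ with $Ie_i\subseteq A$ for all $i$.
\end{lem}

\begin{proof}
We may assume that $c_0$ is homogeneous, say the supremum of orthogonal equivalent abelian projections $e_i'$. The algebra $c_0J$ contains a non-zero projection, and hence a non-zero abelian projection $p$. We claim that $Iq\subseteq A$ for some non-zero projection $q\le p$.

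Suppose not, and choose $0<\ep<1$ with $\sqrt{1-\ep^2}-\lambda\ep\ge1/2$. Let $q\le p$ be a non-zero projection, so that $q\in J$. Take $x\in Iq\setminus A$, and let $y$ be the positive multiple of $x-P(x)q$ that has norm one. Then $y\in Iq$ and $P(y)q=0$. By (\ref{norming}) there is a projection $f\in J$ with $\|y^*fy\|>1-\ep^2$. The support projection $q'$ of $(y^*fy-(1-\ep^2))_+$ satisfies $0\ne q'\le q$. The element $a=fyq'$ lies in $JIJ\subseteq A$, and
$$a^*a\ge(1-\ep^2)q',\qquad\|yq'-a\|\le\ep .$$
So the contraction $g=y(q-q')$ satisfies
$$\|P(g)q'+a\|=\|P(a-yq')q'\|\le\lambda\ep .$$

Starting with $q_0=p$ and repeating this step, we obtain non-zero projections $q_0\ge q_1\ge\dots\ge q_n$ and contractions $g_k\in I(q_{k-1}-q_k)$. Let $\varphi$ be a state of $I$ with $\varphi(q_n)=1$, and write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. The estimates above give
$$\|P(g_k)\|_\varphi=\|P(g_k)q_k\|_\varphi\ge1/2 .$$
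By the parallelogram law there are signs with $\|P(\sum_k\pm g_k)\|_\varphi\ge\sqrt n/2$. On the other hand, $g_k^*g_l=0$ for $k\ne l$, because $pIp$ is commutative. Hence $\|\sum_k\pm g_k\|\le1$ and $\lambda\ge\sqrt n/2$ for every $n$. This contradiction proves the claim.

Let $c$ be the central cover of $q$ and put $e_i=ce_i'$. There are $v_i\in I$ with $v_i^*v_i=q$ and $v_iv_i^*=e_i$. Then $Iv_i\subseteq Iq\subseteq A$. In particular $v_i\in A$, and so $Ie_i=(Iv_i)v_i^*\subseteq A$.
\end{proof}

For the rest of this section $H$ is separable. By (E), the representation of $A$ on $\overline{AH}$ extends to an isometric unital completely positive map on $I$. Composing it with the vector states of a dense sequence of unit vectors, we get states $\omega_1,\omega_2,\dots$ that separate the points of $I$. Consequently, every orthogonal family of non-zero projections in $I$ is countable, and
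\begin{equation}\label{kernel}
 A=\bigcap_k\ker\rho_k,\qquad\text{where }\rho_k=\omega_k\circ({\rm id}-P).
\end{equation}

Playing countably many functionals against an uncountable almost disjoint family is the device in R.~Whitley's proof \cite{Wh} that $c_0$ is not complemented in $\ell^\infty$. We use symmetries in place of projections. Since symmetries are invertible, the argument recovers a given element in full, and not merely a part of it.

\begin{lem}\label{clifford}
Let $c$ be a central projection of $I$ that is the supremum of an orthogonal sequence of projections $(p_n)$. Suppose that $p_mIp_n\subseteq A$ for all $m,n$, and that each $p_n$ is a sum of $2^{2^n}$ orthogonal equivalent projections. Then $cI\subseteq A$.
\end{lem}

\begin{proof}
The algebra $M_{2^k}$ contains $k$ anticommuting symmetries. So $p_nIp_n$ contains pairwise anticommuting self-adjoint elements $s_{n,\beta}$, indexed by $\beta\in\{0,1\}^n$, with $s_{n,\beta}^2=p_n$. If $s=\sum_\beta t_\beta s_{n,\beta}$ with complex $t_\beta$, then $s^*s+ss^*=2\sum_\beta|t_\beta|^2p_n$. Thus $\|s\|^2\le2\sum_\beta|t_\beta|^2$.

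Let $\Pi=\prod_np_nIp_n\subseteq cI$. For $\alpha\in\{0,1\}^\N$ put
$$u_\alpha=(s_{n,\alpha|n})_n\in\Pi ,$$
where $\alpha|n$ is the initial segment of length $n$. Then $u_\alpha^2=c$. Let $\rho$ be a bounded functional on $\Pi$ that vanishes on each $p_nIp_n$. Finitely many distinct sequences $\alpha$ have distinct initial segments for all large $n$, so
$$\Big|\rho\Big(\sum_\alpha t_\alpha u_\alpha\Big)\Big|^2\le2\|\rho\|^2\sum_\alpha|t_\alpha|^2$$
for all finite sums. Hence $\sum_\alpha|\rho(u_\alpha)|^2<\infty$, and $\rho(u_\alpha)=0$ for all but countably many $\alpha$.

Now let $x\in I$ satisfy $p_nIp_nx\subseteq A$ for all $n$. Apply the last observation to the functionals $u\mapsto\rho_k(u)$ and $u\mapsto\rho_k(ux)$, $k\in\N$. By (\ref{kernel}) there is an $\alpha$ with $u_\alpha\in A$ and $u_\alpha x\in A$. Therefore
$$cx=u_\alpha(u_\alpha x)\in A .$$
This applies to every $x\in Ip_m$, and gives $Ip_m\subseteq A$. Taking adjoints, $p_mI\subseteq A$ for all $m$. So it applies to every $x\in I$.
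\end{proof}

\begin{thm}\label{main}
Let $H$ be separable, let $A\subseteq B(H)$ be a completely complemented $C^*$-algebra, and let $z_fI(A)$ be the finite type I summand of $I(A)$. Then
$$A=(1-z_f)I(A)\oplus z_fA .$$
The first summand is injective, and the second is residually finite dimensional.
\end{thm}

\begin{proof}
It suffices to show that $z_\infty I\subseteq A$ and $z_cI\subseteq A$. The decomposition follows at once, and $z_fA$ is a subalgebra of $\prod_nC(X_n,M_n)$.

Suppose $z_\infty\ne0$. By Zorn's lemma, $z_\infty$ is the supremum of an orthogonal family of central projections $c_l$ as in Lemma \ref{abelian}, with corresponding abelian projections $e_{l,i}$. The set of indices $l$ is countable. For each $l$ the set of indices $i$ is countable, and it is infinite because $c_lI$ is properly infinite. Partition $\N$ into infinite sets $N_l$. As $n$ runs through $N_l$ in increasing order, let $p_n$ be the sum of the next $2^{2^n}$ of the projections $e_{l,i}$. Then $Ip_n\subseteq A$, and Lemma \ref{clifford} gives $z_\infty I\subseteq A$.

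By (\ref{norming}), the projections in $z_cJ$ have supremum $z_c$. Some sequence $(f_n)$ of them has the same supremum. Otherwise the suprema of countable subfamilies would contain an uncountable well-ordered strictly increasing chain, whose successive differences would be orthogonal. The element $j=\sum_{n\ge1}2^{-n}f_n$ of $J$ then has support projection $z_c$. Let $q_n\in J$ be the support projection of $(j-2^{-n})_+$, $n\ge0$. These projections increase from $q_0=0$ and have supremum $z_c$. The differences $p_n=q_n-q_{n-1}$ lie in $J$, so $p_mIp_n\subseteq A$. Each $p_n$ can be halved as often as we like, and Lemma \ref{clifford} gives $z_cI\subseteq A$.
\end{proof}

\begin{cor}\label{inj}
Let $A$ be a completely complemented $C^*$-algebra on a separable Hilbert space. Then $A$ is injective in each of the following cases:
\begin{itemize}
\item[a)] $A$ has no non-zero subhomogeneous ideal,
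\item[b)] $A$ has no non-zero finite dimensional representation,
\item[c)] $A$ is antiliminal,
\item[d)] $A$ is prime.
\end{itemize}
\end{cor}

\begin{proof}
If $z_f\ne0$, choose a non-zero homogeneous central projection $c\le z_f$. Then $cJ$ is a non-zero subhomogeneous ideal of $A$. So in case a) we have $z_f=0$, and $A=I$ by Theorem \ref{main}. Each of b) and c) implies a).

For a central projection $c\ne0,1$ of $I$, the ideals $cJ$ and $(1-c)J$ of $A$ are non-zero and orthogonal. So in case d) the algebra $I$ is a factor. Then either $z_f=0$, or $I$ is a matrix algebra. In the latter case the hereditary subalgebra $J$ equals $I$ by (\ref{norming}).
\end{proof}

Note that $A$ was not assumed to have a unit, or any non-zero projection. Under the hypotheses of the corollary, monotone completeness of $A$ is part of the conclusion.

\section{Complete Isomorphisms, Examples and Measurable Cardinals}

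We now return to the isomorphism problem, where the summand $z_fA$ has to be dealt with as well. For injective algebras the next theorem is contained in \cite{CS1,RW}. As in those papers, the proof uses the decomposition method of A.~Pe{\l}czy\'nski. We also need the theorem of J.~Lindenstrauss \cite{Li} that every infinite dimensional complemented subspace of $\ell^\infty$ is isomorphic to $\ell^\infty$.

\begin{thm}\label{iso}
Let $A$ be an infinite dimensional $C^*$-algebra on a separable Hilbert space $H$. The following are equivalent:
\begin{itemize}
\item[a)] $A$ is completely complemented,
\item[b)] $A$ is completely isomorphic to an injective operator space,
\item[c)] $A$ is completely isomorphic to $\ell^\infty$ or to $B(\ell^2)$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly c) implies b), and b) implies a). Assume a). Then completely bounded maps into $A$ extend to completely bounded maps on any larger operator space.

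Suppose first that $A$ is subhomogeneous, so that all bounded maps into $A$ are completely bounded. Since $H$ is separable, there is a linear isometry $T:A\to\ell^\infty$, and $T$ is a complete isomorphism onto its range. Extending $T^{-1}$ to $\ell^\infty$ shows that $T(A)$ is complemented. By Lindenstrauss' theorem $T(A)$ is isomorphic to $\ell^\infty$. This is a complete isomorphism, because bounded maps into $\ell^\infty$ are completely bounded.

Suppose next that $A$ is not subhomogeneous. Then $A$ contains mutually orthogonal matrix algebras $M_{k_n}$ with $k_n\to\infty$. If $z_f\ne1$, they can be found in $(1-z_f)I\subseteq A$. If $z_f=1$, then $I$ has homogeneous summands of arbitrarily large finite degree. By Lemma \ref{abelian}, each of these has a non-zero direct summand contained in $A$.

Consider $\prod_nM_{k_n}\subseteq I$. Let $(S_\alpha)$ be an uncountable family of infinite subsets of $\N$ with pairwise finite intersections, and put $\Pi_\alpha=\prod_{n\in S_\alpha}M_{k_n}$. Each functional $\rho_k$ in (\ref{kernel}) vanishes on every $M_{k_n}$, and therefore $\sum_\alpha\|\rho_k|_{\Pi_\alpha}\|\le\|\rho_k\|$. Hence $\Pi_\alpha\subseteq A$ for some $\alpha$. Compression to finite corners embeds $B(\ell^2)$ completely isometrically into $\Pi_\alpha$.

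Let $Z=\ell^\infty(B(\ell^2))$, and write $\cong$ for complete isomorphism. The space $Z$ is injective and embeds into $B(\ell^2)$, hence into $A$. So $A\cong Z\oplus X$ for some operator space $X$. By a), also $Z\cong A\oplus Y$ for some $Y$. It follows that
$$A\cong Z\oplus Z\oplus X\cong Z\oplus A,\qquad
 Z\cong\ell^\infty(Z)\cong\ell^\infty(A)\oplus\ell^\infty(Y)\cong A\oplus Z .$$
Thus $A\cong Z$. The same argument applies to $B(\ell^2)$ in place of $A$, so $A\cong B(\ell^2)$.
\end{proof}

The second summand in Theorem \ref{main} cannot be omitted, nor can it be required to be subhomogeneous. This is seen by amplifying a subalgebra of codimension one, in the manner of Huruya's example.

\begin{exam}
Let $\mathcal U$ be a free ultrafilter on $\N$ and put
$$B=\{(x,y)\in\ell^\infty\oplus\ell^\infty:\lim_{\mathcal U}x=\lim_{\mathcal U}y\} .$$
The map $(x,y)\mapsto(x,\,y+\lim_{\mathcal U}(x-y)\cdot1)$ is a projection onto $B$ of completely bounded norm at most $3$. A completely positive projection of $\ell^\infty\oplus\ell^\infty$ onto $B$ would be a $B$-module map. As $B$ contains $c_0\oplus c_0$, it would be the identity. So $B$ is not injective.

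The algebra $\prod_nM_n(B)$ acts on a separable Hilbert space and is completely complemented. It is not the direct sum of an injective and a subhomogeneous algebra, since for large $n$ the non-injective algebra $M_n(B)$ would be a direct summand of the injective part.
\end{exam}

With a countably complete ultrafilter the same construction works for infinite dimensional fibres.

\begin{prop}\label{meas}
If there is a measurable cardinal $\kappa$, then there is a completely complemented unital $C^*$-algebra on a Hilbert space of dimension $\kappa$ that has no non-zero finite dimensional representation and is not injective.
\end{prop}

\begin{proof}
Let $\mathcal U$ be a countably complete free ultrafilter on $\kappa$, and let $M=\ell^\infty(\kappa,B(\ell^2))$. The set $B(\ell^2)$ can be mapped injectively into $\{0,1\}^\N$, so every $x\in M$ is constant on some member of $\mathcal U$. Call this constant value $L(x)$. Then $L:M\to B(\ell^2)$ is a unital $*$-homomorphism. Put
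$$A=\{(x,y)\in M\oplus M:L(x)=L(y)\} .$$
Regarding $L(x-y)$ as a constant function, the map $(x,y)\mapsto(x,\,y+L(x-y))$ is a completely bounded projection of the injective algebra $M\oplus M$ onto $A$. Since $A\neq M\oplus M$ and $A$ contains all finitely supported functions, $A$ is not injective, just as in the example. Finally, the constant pairs $(b,b)$ form a unital copy of $B(\ell^2)$ in $A$, so $A$ has no non-zero finite dimensional representation.
\end{proof}

\begin{prob}
Does Theorem \ref{main} remain true whenever the dimension of $H$ is smaller than every measurable cardinal?
\end{prob}

Theorem \ref{local} and Lemma \ref{abelian} hold in all dimensions. What is missing is a substitute for the countability arguments in Lemma \ref{clifford} and Theorem \ref{main}.

\end{document}
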